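\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[]{On Suprema of Autoconvolutions \\ and logarithmic energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cloninger and Steinerberger proved, by a computation of about 20,000 CPU hours, that every probability density $f$ on $[-1/4,1/4]$ satisfies $\|f*f\|_{\infty} \geq 1.28$. We give a self-contained proof, less than a page long, of
$$ \|f*f\|_{\infty} \geq 1.29.$$
It rests on Parseval's identity and the Fourier series of $\log|2\sin \pi x|$. A discrete form of the same argument recovers their stronger statement that $f*f$ has average at least $1.28$ on an interval of length at least $1/48$. Neither proof needs a search or a case analysis.
\end{abstract}
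\maketitle

\section{Introduction}
\subsection{Sidon sets.}
A set $A$ of integers is $g$-Sidon if no integer equals $a+b$ for more than $g$ ordered pairs $(a,b) \in A \times A$. Write $\beta_g(n)$ for the size of the largest such subset of $\{1, \dots, n\}$. Cilleruelo, Ruzsa \& Vinuesa \cite{crv} proved that there is a constant $\sigma$ with
$$ \lim_{g \to \infty} \liminf_{n \to \infty} \frac{\beta_g(n)}{\sqrt{gn}} = \sigma = \lim_{g \to \infty} \limsup_{n \to \infty} \frac{\beta_g(n)}{\sqrt{gn}}.$$

\subsection{An equivalent continuous problem.}
They also linked $\sigma$ to a question of Schinzel \& Schmidt \cite{ss}: the number $c = 2/\sigma^2$ is the infimum of $\|f*f\|_{\infty}$ over probability densities $f$ on $[-1/4,1/4]$, where
$$ (f*f)(x) = \int_{\mathbb{R}} f(t) f(x-t)\,dt.$$
Earlier lower bounds include
\begin{align*}
c &\geq 1.151 &&\mbox{Cilleruelo, Ruzsa \& Trujillo \cite{crt}} \\
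&\geq 1.178 &&\mbox{Green \cite{green}}\\
&\geq 1.182 &&\mbox{Martin \& O'Bryant \cite{mo1}}\\
&\geq 1.25 &&\mbox{Yu \cite{yu}}\\
&\geq 1.262 &&\mbox{Martin \& O'Bryant \cite{mo2}}\\
&\geq 1.2748 &&\mbox{Matolcsi \& Vinuesa \cite{mv}}\\
&\geq 1.28 &&\mbox{Cloninger \& Steinerberger \cite{cs}}\\
&\geq 1.2802 &&\mbox{Ivanisvili \& Xie \cite{ix}}\\
&\geq 1.2937 &&\mbox{Kim \& Pilanci \cite{kp}.}
\end{align*}
The last four depend on a computer. The proof in \cite{mv} uses a numerically optimized cosine polynomial with 119 terms. The proof in \cite{cs} is an exhaustive search through step functions, and \cite{ix} sharpens one of its estimates. The proof in \cite{kp} is a dual certificate for a semidefinite program, verified in interval arithmetic.\footnote{We also recall an announcement by Piterbarg, Bajaj \& Vincent of a computer-assisted bound $1.292$, using several arcsine kernels in the method of \cite{mv}. We have not been able to consult it.} In the other direction, explicit examples give $c < 1.503$ (see \cite{kp} for references).

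\subsection{The result.}
We show that the theorem of Cloninger \& Steinerberger has a short analytic proof, which also gives a slightly better constant than theirs.

\begin{thm} Every nonnegative $f \in L^1(\mathbb{R})$ that vanishes outside $[-1/4,1/4]$ satisfies
$$ \|f*f\|_{\infty} \geq 1.29 \left(\int_{\mathbb{R}} f(x)\,dx \right)^2.$$
\end{thm}

In particular $\sigma < 1.246$. The whole proof is in \S\ref{sec:energy} and \S\ref{sec:proof}. The subsections after these are needed only for the statement about intervals given below. By homogeneity we assume from now on that $\int f = 1$.

\section{Some intuition}
Let $X,Y$ be independent with density $f$, so that $X+Y$ has density $f*f$. We follow the strategy of Yu \cite{yu}, in the form given to it by Martin \& O'Bryant \cite{mo2}: choose a positive definite kernel $K$ and estimate
$$ \E K(X+Y) + \E K(X-Y)$$
from both sides. A bound on $f*f$ controls the first term directly. It controls the second through Cauchy--Schwarz, because the densities of $X+Y$ and $X-Y$ have the same $L^2$ norm. These two upper estimates are theirs.

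The work in \cite{mo2, mv} lies in the lower estimate. There $K$ is compactly supported, and the argument needs Bessel functions, Fourier series of a second period and an auxiliary polynomial. Matolcsi \& Vinuesa put the limit for that kernel at about $1.276$. Our change is to use instead
$$ \Lambda(x) = -\log|2 \sin \pi x| = \sum_{j \geq 1} \frac{\cos 2\pi j x}{j}.$$
Since
$$\Lambda(x+y) + \Lambda(x-y) = -\log \big(2\,|\cos 2\pi x - \cos 2 \pi y|\big),$$
the quantity to be estimated is now the logarithmic energy of the random variable $2\cos 2\pi X$, which takes values in $[0,2]$. Its exact minimum is classical: an interval has logarithmic capacity equal to a quarter of its length \cite{ran}. The facts about $f$ that we use, including $\cos 2\pi X \geq 0$, also appear among the constraints of the program in \cite{kp}. The related problem of minimizing $\|f*f\|_2$ is treated as an equilibrium problem in \cite{eq}.

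Cloninger \& Steinerberger showed in addition that the value $1.28$ is reached on average over some interval of length at least $1/48$. A discrete version of $\Lambda$ gives this too.

\begin{thm}[Full result] For every nonnegative $f \in L^1(\mathbb{R})$ that vanishes outside $[-1/4,1/4]$, some interval $J \subset (-1/2,1/2)$ with $|J| = 1/48$ satisfies
$$ \frac{1}{|J|}\int_{J} (f*f)(x)\,dx \geq 1.28 \left(\int_{\mathbb{R}} f(x)\,dx \right)^2.$$
\end{thm}

\section{Details and Proofs}
\subsection{Logarithmic energy.}\label{sec:energy}
Put $z_j = \int f(x) e^{2\pi i j x}\,dx$. The first lemma is the capacity bound just mentioned. We include its standard proof by the Chebyshev expansion of the logarithm.

\begin{lemma}\label{energy} We have
$$ 2\sum_{j \geq 1} \frac{(\re z_j)^2}{j} \geq \log 2.$$
\end{lemma}
\begin{proof}
Any two independent, identically distributed real random variables $\alpha, \beta$ satisfy
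\begin{equation}\label{cheb}
\E \log \frac{1}{2\,|\cos \alpha - \cos \beta|} = 2 \sum_{j \geq 1} \frac{(\E \cos j\alpha)^2}{j} \in [0,\infty].
\end{equation}
To see this, take expectations in
$$ -\log|1 - re^{i(\alpha+\beta)}| - \log|1 - re^{i(\alpha-\beta)}| = 2\sum_{j \geq 1} \frac{r^j}{j} \cos j\alpha \, \cos j\beta \qquad (0<r<1)$$
and let $r \uparrow 1$. Monotone convergence applies on the left after adding $\log r$, because $|1-re^{it}|^2/r = r + 1/r - 2\cos t$ decreases in $r$.

Now take $\alpha = 2\pi X$ and $\beta = 2\pi Y$, so that $\E \cos j \alpha = \re z_j$. Both cosines lie in $[0,1]$, so we may define
$$\alpha' = \arccos(2\cos\alpha - 1), \qquad \beta' = \arccos(2\cos\beta - 1).$$
Passing to $\alpha', \beta'$ doubles the difference of the cosines. This lowers the left side of \eqref{cheb} by $\log 2$, and by \eqref{cheb} the result is still nonnegative.
\end{proof}

\subsection{Proof of the first Theorem.}\label{sec:proof}
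Let $h = f*f$ and suppose that $h \leq M$ almost everywhere. The function $h$ is a probability density on $[-1/2,1/2]$ with Fourier coefficients $z_j^2$. Parseval's identity gives
$$ 1 + 2\sum_{j \geq 1} |z_j|^4 = \int h^2 \leq M,$$
and so, by Cauchy--Schwarz and $\sum j^{-2} = \pi^2/6$,
\begin{equation}\label{diff}
\sum_{j \geq 1} \frac{|z_j|^2}{j} \leq \pi \sqrt{\frac{M-1}{12}}.
\end{equation}
The function $\Lambda \in L^2(-1/2,1/2)$ has mean zero and is at least $-\log 2$. Hence, again by Parseval,
\begin{equation}\label{sum}
\sum_{j \geq 1} \frac{\re (z_j^2)}{j} = \int_{-1/2}^{1/2} h\Lambda = \int_{-1/2}^{1/2} (M-h)(-\Lambda) \leq (M-1)\log 2.
\end{equation}
Add \eqref{diff} and \eqref{sum}. Since $|z|^2 + \re(z^2) = 2(\re z)^2$, Lemma \ref{energy} yields
\begin{equation}\label{final}
(2-M)\log 2 \leq \pi\sqrt{\frac{M-1}{12}}.
\end{equation}
For $M = 1.29$ the left side is $0.492\ldots$ and the right side is $0.488\ldots$, a contradiction. \qed

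\medskip
\noindent\textit{Remark.} One more line gives $c \geq 1.296$. We have $\Lambda(x) + \log 2 \geq \pi^2 y^2/2$ with $y = 1/2 - |x|$. As $M-h$ takes values in $[0,M]$ and has mass $M-1$, its integral against $y^2$ is least when it equals $M$ on $\{y \leq (M-1)/(2M)\}$. We may therefore add $\pi^2(M-1)^3/(24M^2)$ to the left side of \eqref{final}. For $M = 1.296$ the two sides are then $0.4943\ldots$ and $0.4934\ldots$.

\subsection{A discrete kernel.}
We turn to the full result. Let $\theta = \pi/40$ and define, for $l \in \mathbb{Z}$,
$$ K(l) = \frac{\theta}{2} \sum_{j=1}^{39} \frac{\cos 2jl\theta}{\sin j\theta}.$$
Up to sign and normalization, this is a periodic analogue of the potential kernel of planar random walk along a diagonal \cite{sp}. It is even, positive definite and $40$-periodic, and it sums to zero over a period. Summing a geometric series gives
\begin{equation}\label{slope}
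K(l) - K(l+1) = \theta \sum_{j=1}^{39} \sin\big((2l+1)j\theta\big) = \theta \cot\big((l+\tfrac12)\theta\big).
\end{equation}
The next lemma takes the place of Lemma \ref{energy}.

\begin{lemma}\label{denergy} Every probability vector $p$ on $25$ consecutive integers satisfies
$$ \sum_{k,l} p(k) p(l) K(k-l) \geq \frac{\theta}{2}\sum_{k=1}^{15} \tan \frac{k\theta}{2}.$$
\end{lemma}
\begin{proof}
For $0 \leq n \leq 39$ consider
$$ R_n(x) = \cos\big((x - \tfrac n2)\theta\big)\, \frac{\prod_{l=1}^{n} \sin\big((x-l+\frac12)\theta\big)}{\prod_{k=0}^{n} \sin\big((x-k)\theta\big)}.$$
This function has period $40$ and at most simple poles, located at $0, \dots, n$ modulo $40$. Like the cotangent, it tends to $\mp i$ as $\operatorname{Im} x \to \pm\infty$. Subtracting the poles and applying Liouville's theorem, we find real numbers $\mu_n(k)$ with
$$ R_n(x) = \sum_{k=0}^{n} \mu_n(k) \cot\big((x-k)\theta\big), \qquad \sum_{k=0}^n \mu_n(k) = 1.$$
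Let $U_n(l) = \sum_k \mu_n(k) K(l-k)$. By \eqref{slope}, $U_n(l) - U_n(l+1) = \theta R_n(l+\frac12)$, which vanishes for $0 \leq l < n$. Thus $U_n$ has a constant value $V_n$ on $\{0, \dots, n\}$. For a probability vector $p$ on this set, positive definiteness gives
$$ 0 \leq \sum_{k,l} (p-\mu_n)(k)\,(p-\mu_n)(l)\, K(k-l) = \sum_{k,l} p(k)p(l) K(k-l) - V_n.$$

It remains to find $V_{24}$. For $1 \leq n \leq 39$, the symmetry of $K$ gives
$$ V_n = \sum_{l=0}^{n-1} \mu_{n-1}(l)\, U_n(l) = \sum_{l=0}^{n} \mu_n(l)\, U_{n-1}(l) = V_{n-1} - \theta\, \mu_n(n)\, R_{n-1}(n - \tfrac12).$$
From the product formula,
$$ \mu_n(n) = \cos \frac{n\theta}{2} \cdot \frac{\prod_{l=1}^n \sin((l-\frac12)\theta)}{\prod_{l=1}^{n} \sin l\theta}, \qquad
R_{n-1}(n-\tfrac12) = \cos \frac{n\theta}{2} \cdot \frac{\prod_{l=1}^{n-1} \sin l\theta}{\prod_{l=1}^n \sin((l-\frac12)\theta)}.$$
Hence $V_{n-1} - V_n = \frac{\theta}{2}\cot\frac{n\theta}{2}$. Also $V_{39} = 0$, since $U_{39}$ is constant and has mean zero. Sum over $25 \leq n \leq 39$ and put $k = 40-n$.
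\end{proof}

\subsection{Passing to the lattice.}
Multiply $X$ and $Y$ by $48$, so that from now on they take values in $[-12,12]$. Define
$$ s_k = \E\,(1 - |X+Y-k|)_+, \qquad d_k = \E\,(1 - |X-Y-k|)_+.$$
These are probability vectors on the $49$ integers $|k| \leq 24$.

\begin{lemma}[Discretization]\label{disc} We have
\begin{equation}\label{lower}
\sum_{k} (s_k + d_k) K(k) \geq \theta \sum_{k=1}^{15} \tan\frac{k\theta}{2} = 0.3954\ldots
\end{equation}
If the full result fails for $f$, then moreover
$$ \max_k s_k \leq \frac{2}{75} \qquad \mbox{and} \qquad \sum_k d_k^2 \leq \frac{149}{5625}.$$
\end{lemma}
\begin{proof}
Extend $K$ to $\mathbb{R}$ by linear interpolation, and let $X', Y'$ be $X, Y$ multiplied by independent uniform signs. The left side of \eqref{lower} equals
$$ \E K(X+Y) + \E K(X-Y) = 2\,\E K(X'-Y') = 2\int_0^1 \E K\big(\lfloor X'+u \rfloor - \lfloor Y'+u \rfloor\big)\,du.$$
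The last step holds because $\lfloor x+u \rfloor - \lfloor y+u \rfloor$ takes only the values $\lfloor x-y \rfloor$ and $\lfloor x-y \rfloor + 1$, and has mean $x-y$. For each $u \in [0,1)$ the two rounded variables are independent and identically distributed on $\{-12, \dots, 12\}$. Lemma \ref{denergy} now gives \eqref{lower}.

For the second part put
$$ S(x) = \mathbb{P}\big(|X+Y-x| \leq \tfrac12\big), \qquad D(x) = \mathbb{P}\big(|X-Y-x| \leq \tfrac12\big).$$
Then $s_k$ and $d_k$ are the integrals of $S$ and $D$ over $[k-\frac12, k+\frac12]$. If the full result fails, then $X+Y$ has mass at most $m = 1.28/48 = 2/75$ in every unit interval inside $(-24,24)$, and hence in every unit interval. So $S \leq m$ and $s_k \leq m$.

For each $x$, the numbers $S(x+k)$ with $k \in \mathbb{Z}$ lie in $[0,m]$ and add up to $1 = 37.5\,m$. Moving two of them apart with their sum fixed increases the sum of squares. That sum is therefore largest when $37$ of them equal $m$ and one equals $m/2$. Integrating over $x \in [0,1]$ gives $\int S^2 \leq 37.25\,m^2$. Finally $|\widehat{D}| = |\widehat{S}|$, so Cauchy--Schwarz and Plancherel give
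\[ \sum_k d_k^2 \leq \int D^2 = \int S^2 \leq 37.25\, m^2 = \frac{149}{5625}. \qedhere \]
\end{proof}

\subsection{Conclusion of the argument.}
Suppose that the full result fails. We repeat the estimates \eqref{diff} and \eqref{sum} on the lattice; a pocket calculator suffices for the arithmetic. Only five values of the kernel are needed. Write $\kappa_r = K(20+r) = K(20-r)$. The definition of $K$ and \eqref{slope} give
$$ \kappa_0 = \theta\bigg(\frac12 + \sum_{j=1}^{19} \frac{(-1)^j}{\sin j\theta}\bigg), \qquad \kappa_{r+1} = \kappa_r + \theta\tan\big((r+\tfrac12)\theta\big),$$
so that, with errors below $10^{-5}$,
$$ (\kappa_0, \dots, \kappa_4) = -(0.69340,\ 0.69032,\ 0.68102,\ 0.66540,\ 0.64325).$$
Over one period $K$ has sum $0$. By Parseval's identity on $\mathbb{Z}/40\mathbb{Z}$, its sum of squares over a period is $10\theta^2 \sum_{j=1}^{39} \csc^2 j\theta = 10\theta^2(40^2-1)/3 = 5330\,\theta^2$. The range $|k| \leq 24$ consists of one period and the nine points $-20, \pm 21, \dots, \pm 24$. Therefore
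\begin{align*}
A &:= \sum_{|k| \leq 24} K(k) = \kappa_0 + 2(\kappa_1 + \dots + \kappa_4) = -6.053\ldots,\\
B &:= \sum_{|k| \leq 24} K(k)^2 = 5330\,\theta^2 + \kappa_0^2 + 2(\kappa_1^2 + \dots + \kappa_4^2) = 36.952\ldots
\end{align*}

For the differences, apply Cauchy--Schwarz to $d_k - 1/49$ and $K(k) - A/49$. By Lemma \ref{disc},
$$ \sum_k d_k K(k) \leq \frac{A}{49} + \sqrt{\Big(\frac{149}{5625} - \frac{1}{49}\Big)\Big(B - \frac{A^2}{49}\Big)} < -0.1235 + \sqrt{0.006081 \cdot 36.21} < 0.346.$$

For the sums, the $49$ numbers $m - s_k$ lie in $[0,m]$ and add up to $11.5\,m$, where $m = 2/75$. By \eqref{slope}, $K$ decreases on $\{0,\dots,20\}$. Its smallest values on $|k| \leq 24$ are thus $\kappa_0$, taken twice, followed by $\kappa_1, \kappa_2, \kappa_3$, taken four times each. Hence
$$ \sum_k s_k K(k) = mA - \sum_{|k| \leq 24} (m - s_k)K(k) \leq m\big(A - 2\kappa_0 - 4\kappa_1 - 4\kappa_2 - \tfrac32\kappa_3\big) < \frac{2}{75} \cdot 1.82 < 0.049.$$
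Together these give $\sum_k (s_k + d_k)K(k) < 0.395$, which contradicts \eqref{lower}. \qed

\end{document}
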